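# Irreducible bases in first countable spaces: a ZFC counterexample and independence for regular spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A base of a space $Y$ is *irreducible* if it can be written as $\bigcup_{y\in Y}\mathcal U_y$, where each $\mathcal U_y$ is a local base at $y$ and no family $\bigcup_{y\ne x}\mathcal U_y$ ($x\in Y$) is a base. We call $Y$ *irreducible* if it has such a base. Juhász, Soukup and Szentmiklóssy [3, Problem 1] asked:

> Does every first countable space of uncountable weight contain an uncountable irreducible subspace?

Call $X$ a *counterexample* if it is first countable, has uncountable weight, and has no uncountable irreducible subspace.

**Previous results.** Shelah [6] constructed a ccc poset of size $\omega_1$ that adds a counterexample of size and weight $\omega_1$. His statement specifies no separation axiom, although his forcing is of the kind that yields zero-dimensional spaces. In the positive direction, [4] obtains irreducible subspaces of size $\kappa$ in separable regular first countable spaces of weight at least $\kappa$. That result assumes a combinatorial principle which holds in Cohen extensions for suitable $\kappa\ge\omega_2$. I know of no earlier ZFC counterexample, and of no earlier proof that a positive answer for regular spaces is consistent.

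**New results.** We settle the problem both for Hausdorff spaces and for regular spaces. A space is *semiregular* if its regular open sets form a base. Both "regular" and "semiregular" include $T_1$.

**Theorem A (ZFC).** For every cardinal $\kappa$ with $\omega_1\le\kappa\le\mathfrak c$ there is a Hausdorff counterexample of weight $\kappa$ with a countable network. No Hausdorff counterexample has weight greater than $\mathfrak c$.

So Shelah's theorem, as stated, needs no forcing. The proof is short, but the examples are not regular. Most of this paper concerns the regular case.

**Theorem B.** There is a zero-dimensional Hausdorff counterexample of size $\omega_1$ with a countable network

1. if $\mathfrak b=\omega_1$, in particular under CH;
2. in every extension by a single Cohen real.

**Theorem C.**

1. In ZFC, every semiregular counterexample has weight exactly $\omega_1$.
2. Under $\mathrm{MA}_{\omega_1}$ there is no semiregular counterexample.
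3. Under the P-ideal dichotomy (PID) and $\mathfrak b>\omega_1$ there is no regular counterexample.

**Corollary.** The statement "every regular first countable space of uncountable weight has an uncountable subspace with an irreducible base" is independent of ZFC. Under PID it is equivalent to $\mathfrak b>\omega_1$.

Here $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. The instance of PID that we use is stated in §5.4.

**Sources of ideas.** Lemmas 1, 2, 9 and 10 are versions of arguments in [3, §2] and [4, Lemma 4.22], and we include proofs. The sets $F_n(\alpha)$ in §4 are the balls of a subadditive function of the kind introduced by Todorčević [7]. The sets $K_k(\alpha)$ are finite-rank variants of the neighbourhoods in his S-space from $\mathfrak b=\omega_1$ [8]. An analogous equivalence under PID, for towers, appears in [2].

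## 2. Preliminaries

**Lemma 1.** A space $Y$ is irreducible if and only if there are open sets $W_x\ni x$ ($x\in Y$) such that every $y\in Y$ has a local base of open sets $V$ satisfying
$$\forall x\in Y\quad (x\in V\subseteq W_x\ \Rightarrow\ x=y).\tag{1}$$

*Proof.* In an irreducible decomposition, $\bigcup_{y\neq x}\mathcal U_y$ contains a local base at every point other than $x$. Hence it contains none at $x$. Choose an open $W_x\ni x$ such that no member $V$ of this family satisfies $x\in V\subseteq W_x$. Then every $V\in\mathcal U_y$ satisfies (1).

Conversely, let $\mathcal U_y$ consist of the open neighbourhoods of $y$ satisfying (1). Then $W_x$ witnesses that $\bigcup_{y\ne x}\mathcal U_y$ is not a base. ∎

**Lemma 2.**

(a) Open subspaces of irreducible spaces are irreducible.

(b) Second countable irreducible spaces are countable.

(c) Every counterexample is hereditarily separable and hereditarily Lindelöf.

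*Proof.* (a) Intersect the sets $W_x$ with the open subspace.

(b) For each $y$ choose $V_y$ satisfying (1) and members $O_y,O'_y$ of a fixed countable base with $y\in O'_y\subseteq V_y\subseteq O_y\subseteq W_y$. If $(O_x,O'_x)=(O_y,O'_y)$, then $x\in V_y\subseteq W_x$, so $x=y$.

(c) Otherwise there is an uncountable left- or right-separated subspace $Y$. It has neighbourhoods $W_x$ such that $x\in W_y$ and $y\in W_x$ together imply $x=y$. Then every $V$ open in $Y$ with $y\in V\subseteq W_y$ satisfies (1). ∎

## 3. Proof of Theorem A

Fix $A\subseteq\mathbb R$ of size $\kappa$. Put
$$R_a=\{(a,1/n):n\ge1\},\qquad X=(A\times\{0\})\cup\bigcup_{a\in A}R_a .$$
Give $X$ the topology generated by the Euclidean open sets and the sets $X\setminus R_a$ ($a\in A$).

The Euclidean closure of $R_a$ is $R_a\cup\{(a,0)\}$. Hence the points $(a,1/n)$ keep their Euclidean local bases, and the sets $O\setminus R_a$, with $O$ a Euclidean ball about $(a,0)$, form a local base at $(a,0)$. Thus $X$ is Hausdorff and first countable. Both $A\times\{0\}$ and its open complement $X^+$ carry their Euclidean topologies, so $X$ has a countable network.

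Clearly $w(X)\le\kappa$. For open $G$ let
$$P(G)=\{a\in A:(a,0)\in G,\ G\cap R_a=\emptyset\}.$$
If $(a,0)\in G$, then $G$ meets $R_b$ for all $b\in A\setminus\{a\}$ sufficiently close to $a$. So $P(G)$ is a discrete set of reals, and is countable. As $G$ ranges over any base, the sets $P(G)$ cover $A$. Hence $w(X)=\kappa$.

Let $Y\subseteq X$ be irreducible. By Lemma 2(a,b), $Y\cap X^+$ is countable. So $Y$ meets only countably many of the sets $R_a$, and therefore has a countable subbase. By Lemma 2(b), $Y$ is countable. Thus $X$ is a counterexample.

Finally, any Hausdorff counterexample is first countable and, by Lemma 2(c), Lindelöf. By Arhangel'skii's theorem it has at most $\mathfrak c$ points, so its weight is at most $\mathfrak c$. ∎

## 4. Proof of Theorem B

### 4.1. A coherent system of finite sets

**Lemma 3.** Let $A_\alpha$ ($\alpha<\omega_1$) be infinite subsets of $\omega$ such that $A_\beta\setminus A_\alpha$ is finite whenever $\alpha<\beta$. There are sets $F_n(\beta)$, for $n<\omega$ and $\beta<\omega_1$, such that:

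- **(F1)** $\beta\in F_n(\beta)\subseteq F_{n+1}(\beta)$, $\ |F_n(\beta)|\le n+1$, and $\bigcup_nF_n(\beta)=\beta+1$;
- **(F2)** if $\alpha\in F_n(\beta)$, then $F_n(\alpha)=F_n(\beta)\cap(\alpha+1)$;
- **(F3)** if $\alpha\in F_n(\beta)$, then $A_\beta\setminus n\subseteq A_\alpha$.

*Proof.* We use recursion on $\beta$, also arranging that $n-|F_n(\beta)|\to\infty$. Put $F_n(0)=\{0\}$.

For $\beta>0$, choose a nondecreasing sequence $\beta_j<\beta$ such that each $\alpha<\beta$ is at most some $\beta_j$. Choose $n_0<n_1<\cdots$ such that

- $\beta_{j-1}\in F_{n_j}(\beta_j)$ if $j>0$;
- $A_\beta\setminus n_j\subseteq A_{\beta_j}$;
- $|F_n(\beta_j)|\le n-j$ for all $n\ge n_j$.

Put $F_n(\beta)=\{\beta\}$ for $n<n_0$, and $F_n(\beta)=F_n(\beta_j)\cup\{\beta\}$ for $n_j\le n<n_{j+1}$.

The size requirements, (F2) and (F3) follow directly from these choices and the induction hypothesis. Monotonicity follows from $F_{n_j}(\beta_{j-1})\subseteq F_{n_j}(\beta_j)$. For $n\ge n_j$ we have $\beta_j\in F_n(\beta)$, hence $F_n(\beta_j)\subseteq F_n(\beta)$. This gives $\bigcup_nF_n(\beta)=\beta+1$. ∎

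### 4.2. The space

In this subsection fix distinct reals $r_\alpha\in2^\omega$ and infinite sets $A_\alpha\subseteq\omega$ for $\alpha<\omega_1$, together with a system satisfying (F1) and (F2). Let $f_\alpha:\omega\to A_\alpha$ be the increasing enumeration. For $t\in2^{<\omega}$ write $[t]=\{x\in2^\omega:t\subseteq x\}$.

Define $K_0(\alpha)=\emptyset$ and
$$K_{k+1}(\alpha)=\{r_\alpha\}\cup\bigcup_{n<\omega}\Big([r_\alpha{\restriction}n]\cap\bigcup_{\xi\in F_{f_\alpha(n)}(\alpha)}K_k(\xi)\Big).\tag{2}$$
We call the set in large parentheses the *$n$-th piece* of $K_{k+1}(\alpha)$.

**Lemma 4.**

(a) $K_k(\alpha)$ is a compact subset of $\{r_\xi:\xi\le\alpha\}$, and $K_k(\alpha)\subseteq K_{k+1}(\alpha)$.

(b) For all $k,\alpha,\beta$ there is $m$ with $K_k(\alpha)\cap[r_\beta{\restriction}m]\subseteq K_k(\beta)$.

*Proof.* We use induction on $k$. The case $k=0$ is trivial.

(a) The pieces in (2) are compact subsets of $\{r_\xi:\xi\le\alpha\}$, and the $n$-th lies in $[r_\alpha{\restriction}n]$. So $K_{k+1}(\alpha)$ is compact. Its $0$-th piece contains $K_k(\alpha)$.

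(b) We may assume $\alpha\ne\beta$. Choose $n$ with $r_\alpha{\restriction}n\ne r_\beta{\restriction}n$. Then $K_{k+1}(\alpha)\cap[r_\beta{\restriction}n]$ is covered by the first $n$ pieces, and so by finitely many sets $K_k(\xi)$. Apply the induction hypothesis to each of these, and use $K_k(\beta)\subseteq K_{k+1}(\beta)$. ∎

Let $X=2^{<\omega}\cup\{r_\alpha:\alpha<\omega_1\}$. For $t\in2^{<\omega}$ put $\langle t\rangle=\{u\in X:t\subseteq u\}$. Declare the points of $2^{<\omega}$ isolated. As a local base at $r_\alpha$, take the decreasing sequence
$$U_k(\alpha)=\langle r_\alpha{\restriction}k\rangle\setminus\{x{\restriction}n:x\in K_k(\alpha),\ n<\omega\}\qquad(k<\omega).$$
Note that only finite sequences are removed.

These sets are open. Indeed, if $r_\beta\in U_k(\alpha)$, choose $m\ge k$ as in Lemma 4(b). Since $K_k(\beta)\subseteq K_m(\beta)$, we get $U_m(\beta)\subseteq U_k(\alpha)$. So we have defined a first countable topology.

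The sets $\langle t\rangle$ are clopen and separate points. Each $U_k(\alpha)$ is closed, since it is obtained from a closed set by removing isolated points. Thus $X$ is zero-dimensional and Hausdorff. The subspace $\{r_\alpha:\alpha<\omega_1\}$ has its usual topology, so $X$ has a countable network.

**Lemma 5.** The space $X$ is a counterexample provided that

$(\star)$ for every $k<\omega$ and every uncountable $I\subseteq\omega_1$ there are distinct $\alpha,\beta\in I$ with $K_k(\alpha)\subseteq K_{k+1}(\beta)$.

*Proof.* Suppose $w(X)=\omega$. Then for some $\beta<\omega_1$, the isolated singletons and the sets $U_k(\alpha)$ with $\alpha<\beta$ form a base. So $r_\beta\in U_k(\alpha)\subseteq U_1(\beta)$ for some $k$ and some $\alpha<\beta$. The set $K_k(\alpha)$ is compact and omits $r_\beta$, so $r_\beta{\restriction}n\in U_k(\alpha)$ for all large $n$. But no $r_\beta{\restriction}n$ belongs to $U_1(\beta)$. This contradiction shows that $w(X)=\omega_1$.

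Now suppose that an uncountable $Y\subseteq X$ is irreducible, with sets $W_x$ as in Lemma 1. There are $k$ and an uncountable $I$ such that $r_\alpha\in Y$ and $U_k(\alpha)\cap Y\subseteq W_{r_\alpha}$ for all $\alpha\in I$. For $\beta\in I$ choose a set $V_\beta$, open in $Y$ and satisfying (1) for $y=r_\beta$, and choose $m>k$, such that
$$U_m(\beta)\cap Y\subseteq V_\beta\subseteq U_{k+1}(\beta).$$
Shrink $I$ so that $m$ and $r_\beta{\restriction}m$ do not depend on $\beta$. For $\alpha\neq\beta$ given by $(\star)$,
$$r_\alpha\in V_\beta\subseteq U_{k+1}(\beta)\cap Y\subseteq U_k(\alpha)\cap Y\subseteq W_{r_\alpha}.$$
This contradicts (1). ∎

Both proofs of $(\star)$ rest on the following lemma.

**Lemma 6.** Let $k\ge1$, $p<\omega$ and $\alpha,\beta<\omega_1$. Suppose that

(a) $r_\alpha{\restriction}p=r_\beta{\restriction}p$ and $A_\alpha\cap p=A_\beta\cap p$;

(b) for all $q<p$ and $\xi\in F_q(\alpha)$ there is $\eta\in F_q(\beta)$ with $K_{k-1}(\xi)\subseteq K_k(\eta)$;

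(c) $\alpha\in F_m(\beta)$, where $m=\min(A_\beta\setminus p)$.

Then $K_k(\alpha)\subseteq K_{k+1}(\beta)$.

*Proof.* Let $n^*=|A_\beta\cap p|\le p$. Then $f_\beta(n^*)=m$, and $f_\alpha(n)=f_\beta(n)<p$ for $n<n^*$. Let $x\in K_k(\alpha)$.

If $x\in[r_\beta{\restriction}n^*]$, then by (c) $x$ lies in the $n^*$-th piece of $K_{k+1}(\beta)$.

Otherwise, since $r_\alpha{\restriction}n^*=r_\beta{\restriction}n^*$, the point $x$ lies in the $n$-th piece of $K_k(\alpha)$ for some $n<n^*$. By (a), and by (b) with $q=f_\alpha(n)$, this piece is contained in the $n$-th piece of $K_{k+1}(\beta)$. ∎

### 4.3. The case $\mathfrak b=\omega_1$

**Lemma 7.** If $\mathfrak b=\omega_1$, there is a sequence $(A_\alpha)$ as in Lemma 3 with the following property. For each $g\in\omega^\omega$ and all sufficiently large $\gamma<\omega_1$, there are infinitely many $p$ with $A_\gamma\cap[p,g(p))=\emptyset$.

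*Proof.* Let $\{h_\alpha:\alpha<\omega_1\}$ be unbounded. Recursively choose $A_\alpha$ almost contained in all earlier sets, and so thin that its enumeration satisfies $f_\alpha\ge h_\alpha$.

We may assume that $g$ is increasing and $g(p)>p$. Put $h(p)=g(p+1)$. If $A_\gamma$ meets $[p,g(p))$ for almost all $p$, then $f_\gamma(n+1)\le h(f_\gamma(n))$ for almost all $n$. Hence $f_\gamma(n)\le h^n(n)$ for almost all $n$, where $h^n$ is the $n$-th iterate. By unboundedness, this fails for some $\gamma$. That $\gamma$ has the required property, and by almost inclusion so do all larger ones. ∎

Fix such a sequence, a system satisfying (F1)–(F3), and any distinct reals $r_\alpha$. Put
$$C_i(\delta)=F_i(\delta)\cup\{\beta<\omega_1:\delta\in F_i(\beta)\}.$$
For fixed $\delta$ these sets increase with $i$ and cover $\omega_1$. Moreover:

- **(C1)** if $\gamma\in F_i(\delta)$, then $C_i(\delta)\subseteq C_i(\gamma)$;
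- **(C2)** if $\beta\in C_i(\delta)$, then $F_i(\beta)\subseteq C_i(\delta)$.

To prove (C1), let $\beta\in C_i(\delta)$. If $\beta\in F_i(\delta)$, then by (F2) the smaller of $\beta,\gamma$ belongs to $F_i$ of the larger. If $\delta\in F_i(\beta)$, then $\gamma\in F_i(\delta)\subseteq F_i(\beta)$. To prove (C2), note that either $F_i(\beta)\subseteq F_i(\delta)$, or $\delta\in F_i(\beta)$. In the second case (C1) gives $F_i(\beta)\subseteq C_i(\beta)\subseteq C_i(\delta)$.

For tuples $a,b\in\omega_1^{\,l}$ write $b\preceq_k a$ if $K_k(b_j)\subseteq K_{k+1}(a_j)$ for all $j<l$. Call $\delta<\omega_1$ *$k$-good* for $\mathcal A\subseteq\omega_1^{\,l}$ if for every $i$ there is a finite $\mathcal E\subseteq\mathcal A$ such that
$$\forall a\in\mathcal A\cap C_i(\delta)^l\ \ \exists b\in\mathcal E\quad b\preceq_k a .$$
Every countable ordinal above a $k$-good one is $k$-good. Indeed, if $\gamma<\delta$, then by (C1) each $C_i(\delta)$ is contained in some $C_{i'}(\gamma)$.

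The next lemma is the main step.

**Lemma 8.** For all $k,l<\omega$, every $\mathcal A\subseteq\omega_1^{\,l}$ has a $k$-good ordinal.

*Proof.* We use induction on $k$ and, for fixed $k$, induction on $l$. If $k=0$ or $l=0$, then $b\preceq_k a$ always holds and the claim is trivial. Let $k,l\ge1$.

*Step 1: using the hypothesis for $k-1$.* By (F1), we can write $F_q(\alpha)=\{e_{q,s}(\alpha):s\le q\}$, allowing repetitions. For $a\in\mathcal A$ and $p<\omega$ define
$$t_p(a)=\big(r_{a_j}{\restriction}p,\ A_{a_j}\cap p\big)_{j<l},\qquad a^{(p)}=\big(e_{q,s}(a_j)\big)_{j<l,\ s\le q<p}.$$
For fixed $p$, the function $t_p$ has finitely many values, and all the tuples $a^{(p)}$ have the same length.

Choose $\delta_0$ that is $(k-1)$-good for each of the countably many families
$$\{a^{(p)}:a\in\mathcal A,\ t_p(a)=t\}.$$
If $a\in C_p(\delta_0)^l$, then all entries of $a^{(p)}$ lie in $C_p(\delta_0)$, by (C2). Hence for each $p$ there is a finite $\mathcal E_p\subseteq\mathcal A$ such that
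$$\forall a\in\mathcal A\cap C_p(\delta_0)^l\ \ \exists b\in\mathcal E_p\quad t_p(b)=t_p(a)\ \text{ and }\ b^{(p)}\preceq_{k-1}a^{(p)}.\tag{3}$$

*Step 2: choosing $\delta$.* Choose $\delta_1\ge\delta_0$ above all entries of all members of $\bigcup_p\mathcal E_p$. Choose $g(p)>p$ such that all entries of members of $\mathcal E_p$ lie in $F_{g(p)}(\delta_1)$. By Lemma 7, choose $\gamma\ge\delta_1$ such that $A_\gamma\cap[p,g(p))=\emptyset$ for infinitely many $p$.

For $j<l$ and $\xi<\gamma$ let $\mathcal A_{j,\xi}=\{a\in\mathcal A:a_j=\xi\}$. This family has a $k$-good ordinal: delete the $j$-th coordinate, apply the hypothesis for $l-1$, and use $K_k(\xi)\subseteq K_{k+1}(\xi)$. Choose $\delta\ge\gamma$ that is $k$-good for all these countably many families.

*Step 3: $\delta$ is $k$-good for $\mathcal A$.* Given $i$, choose $p\ge i$ with
$$\delta_0,\delta_1,\gamma\in F_p(\delta)\qquad\text{and}\qquad A_\gamma\cap[p,g(p))=\emptyset.$$
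It suffices to find a finite set that works for all $a\in\mathcal A\cap C_p(\delta)^l$.

If some $a_j<\gamma$, then $a_j\in F_p(\delta)$. Such tuples therefore lie in finitely many of the families $\mathcal A_{j,\xi}$. By the choice of $\delta$, one finite set $\mathcal E'\subseteq\mathcal A$ works for all of them.

Suppose instead that $a_j\ge\gamma$ for all $j$. By (C1), we have $a\in C_p(\delta_0)^l$, and $\gamma,\delta_1\in F_p(a_j)$ for every $j$. Take $b\in\mathcal E_p$ as in (3), and fix $j<l$. Conditions (a) and (b) of Lemma 6 hold for $\alpha=b_j$ and $\beta=a_j$, by (3).

Let $m=\min(A_{a_j}\setminus p)$. By (F3), $m\in A_\gamma\setminus p$, so $m\ge g(p)$. Therefore
$$b_j\in F_{g(p)}(\delta_1)\subseteq F_m(\delta_1)\subseteq F_m(a_j),$$
which is condition (c). Lemma 6 now gives $b\preceq_k a$. So $\mathcal E'\cup\mathcal E_p$ is as required. ∎

*Proof of Theorem B(1).* Given $k$ and an uncountable $I\subseteq\omega_1$, let $\delta$ be $k$-good for $I$, viewed as a family of $1$-tuples. Choose $i$ such that $I\cap C_i(\delta)$ is uncountable, and let $\mathcal E\subseteq I$ be the corresponding finite set. Pick $\beta\in(I\cap C_i(\delta))\setminus\mathcal E$. Some $\alpha\in\mathcal E$ satisfies $K_k(\alpha)\subseteq K_{k+1}(\beta)$. Thus $(\star)$ holds, and Lemma 5 applies. ∎

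### 4.4. One Cohen real

*Proof of Theorem B(2).* In the ground model fix distinct reals $r_\alpha$ and a system satisfying (F1) and (F2). Such a system is given by Lemma 3 with all sets equal to $\omega$. Let $c\subseteq\omega$ be Cohen generic, and carry out §4.2 with $A_\alpha=c$ for all $\alpha$.

Since the forcing is countable, every uncountable subset of $\omega_1$ in the extension contains an uncountable ground model set. So it suffices to prove $(\star)$ for $I$ in the ground model.

Let $s\in2^p$ be a condition. We claim that there are $\alpha<\beta$ in $I$ for which
$$F_p(\alpha)=\{\xi_0<\dots<\xi_u\},\qquad F_p(\beta)=\{\eta_0<\dots<\eta_u\}$$
have the same size and satisfy, for all $i,j\le u$ and $q<p$,
$$r_{\xi_i}{\restriction}p=r_{\eta_i}{\restriction}p,\qquad \xi_i\in F_q(\xi_j)\iff\eta_i\in F_q(\eta_j),\qquad \xi_i\le\eta_i.$$
The size and the first two requirements involve only finitely many patterns. Take an increasing $\omega$-sequence in $I$ with constant pattern, and pass to a subsequence on which each of the $u+1$ coordinates is nondecreasing. This proves the claim.

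Choose $m\ge p$ such that $\xi_i\in F_m(\eta_i)$ for all $i$. Extend $s$ to a condition forcing $c\cap[p,m)=\emptyset$. By (F2), $F_q(\xi_j)\subseteq F_p(\alpha)$ for $q<p$. Thus Lemma 6 and induction on $k$ show that this condition forces
$$K_k(\xi_i)\subseteq K_{k+1}(\eta_i)\qquad(i\le u,\ k<\omega).$$
Since $\xi_u=\alpha$ and $\eta_u=\beta$, genericity gives $(\star)$. ∎

## 5. Proof of Theorem C

### 5.1. Two reductions

Throughout this section $X$ is a semiregular counterexample. By Lemma 2(c), it is hereditarily Lindelöf and has a countable dense set $D$. Fix an open local base $\{U_n(x):n<\omega\}$ at each point $x$.

We will use the following fact: if $G$ is open, $W$ is regular open, and $W$ contains a dense subset of $G$, then $G\subseteq W$.

**Lemma 9.** Let $\omega_1\le\kappa\le w(X)$ be a cardinal. There are a set $S\subseteq X\setminus D$ of size $\kappa$ and regular open sets $W_x\ni x$ ($x\in S$) such that
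$$B(G)=\{x\in S:x\in G\subseteq W_x\}$$
is countable for every open $G\subseteq X$.

*Proof.* We choose points $x_\alpha$ recursively for $\alpha<\kappa$. The family
$$\{U_n(y):n<\omega,\ y\in D\cup\{x_\xi:\xi<\alpha\}\}$$
has size less than $w(X)$, so it is not a base. Choose $x_\alpha$ and a regular open $W_{x_\alpha}\ni x_\alpha$ such that no member $U$ of this family satisfies $x_\alpha\in U\subseteq W_{x_\alpha}$. Necessarily $x_\alpha\notin D\cup\{x_\xi:\xi<\alpha\}$. Let $S=\{x_\alpha:\alpha<\kappa\}$.

If $x_\alpha\in B(G)$ and $U_n(x_\alpha)\subseteq G$, then $U_n(x_\alpha)$ contains no $x_\beta\in B(G)$ with $\beta>\alpha$. So $B(G)$ is right-separated. As $X$ is hereditarily Lindelöf, $B(G)$ is countable. ∎

**Lemma 10.** In the situation of Lemma 9, there is no uncountable $T\subseteq S$ such that
$$\text{for all }y\in T\cup D\text{ and }n<\omega,\quad y\text{ is not an accumulation point of }T\cap B(U_n(y)).\tag{4}$$

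*Proof.* We show that (4) makes $Y=T\cup D$ irreducible. Enumerate $D$ without repetitions as $d_0,d_1,\dots$. Choose a regular open $W_{d_i}\ni d_i$ omitting $d_0,\dots,d_{i-1}$, taking $W_{d_i}=\{d_i\}$ if $d_i$ is isolated. For open $G\subseteq X$ put
$$B^*(G)=\{x\in Y:x\in G\subseteq W_x\}.$$
This set consists of $T\cap B(G)$ and at most one point of $D$.

If $z\in G\cap Y$ and $U_n(z)\subseteq G$, then $B^*(G)\cap U_n(z)\subseteq B^*(U_n(z))$. So, by (4), $B^*(G)$ has no accumulation point in $G\cap Y$.

Now let $y\in G\cap Y$ and put $E=B^*(G)\setminus\{y\}$. Then $E$ is closed and discrete in $G\cap Y$. No $x\in E$ is isolated in $Y$. Indeed, such an $x$ would belong to $D$ and be isolated in $X$, giving $y\in G\subseteq W_x=\{x\}$.

Hence $V=(G\cap Y)\setminus E$ is an open neighbourhood of $y$ in $Y$ that is dense in $G$. If $x\in V\subseteq W_x$, then $G\subseteq W_x$, so $x\in B^*(G)\setminus E$ and $x=y$. By Lemma 1, applied to the sets $W_x\cap Y$, the space $Y$ is irreducible. ∎

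In each part of Theorem C we reach a contradiction by finding an uncountable $T$ satisfying (4).

### 5.2. Proof of C(1)

Suppose $w(X)\ge\omega_2$, and apply Lemma 9 with $\kappa=\omega_2$. Each set $H(y)=\bigcup_nB(U_n(y))$ is countable.

The classical free set theorem of Lázár says that a map from a set of size $\omega_2$ to its countable subsets has a free set of size $\omega_2$. That is, there is $T_0\subseteq S$ of size $\omega_2$ with $x\notin H(y)$ for all distinct $x,y\in T_0$. Then $T=T_0\setminus\bigcup_{d\in D}H(d)$ satisfies (4). ∎

### 5.3. Proof of C(2)

Apply Lemma 9 with $\kappa=\omega_1$, and let $\mathcal U=\{U_n(y):y\in S\cup D,\ n<\omega\}$.

We use the usual poset for adding a set almost disjoint from given sets. Let $\mathbb Q$ consist of the pairs $(a,\mathcal F)$ with $a\subseteq S$ and $\mathcal F\subseteq\mathcal U$ both finite. Put $(a',\mathcal F')\le(a,\mathcal F)$ if $a'\supseteq a$, $\mathcal F'\supseteq\mathcal F$, and
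$$(a'\setminus a)\cap B(U)=\emptyset\quad\text{for all }U\in\mathcal F.$$

**Claim.** $\mathbb Q$ is ccc.

*Proof.* Let $(a_\alpha,\mathcal F_\alpha)$, $\alpha<\omega_1$, be conditions. We may assume that the $a_\alpha$ form a $\Delta$-system whose non-root parts $c_\alpha=\{x_\alpha^j:j<l\}$ have a fixed size $l$. The $c_\alpha$ are pairwise disjoint and each $B(U)$ is countable. After thinning we may therefore also assume
$$c_\beta\cap B(U)=\emptyset\qquad(\alpha<\beta,\ U\in\mathcal F_\alpha).$$
It remains to find $\alpha<\beta$ such that $c_\alpha\cap B(U)=\emptyset$ for all $U\in\mathcal F_\beta$. The coordinatewise union of these two conditions is then a common extension.

Give the index set $\omega_1$ the second countable topology generated by the sets $\{\alpha:d\notin W_{x^j_\alpha}\}$, for $d\in D$ and $j<l$. For $U\in\mathcal U$, the set
$$Z(j,U)=\{\alpha:U\subseteq W_{x^j_\alpha}\}=\{\alpha:U\cap D\subseteq W_{x^j_\alpha}\}$$
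is closed in this topology. Removing all countable open sets leaves a cocountable subspace $\Omega$ in which every nonempty open set is uncountable. Let $\mathcal O$ be a countable base of $\Omega$ consisting of nonempty sets.

For $I\in\mathcal O$ and $j<l$ put
$$G(I,j)=\operatorname{int}_X\bigcap_{\alpha\in I}W_{x^j_\alpha}.$$
By Lemma 9, each $B(G(I,j))$ is countable. So we can choose $\alpha_I\in I$ such that $c_{\alpha_I}$ is disjoint from $\bigcup_{j<l}B(G(I,j))$. Fix $\beta<\omega_1$ above all the $\alpha_I$.

Consider the finitely many closed sets $Z(j,U)$ with $j<l$ and $U\in\mathcal F_\beta$. By successively shrinking a nonempty open subset of $\Omega$, we find $I\in\mathcal O$ that is either contained in or disjoint from each of them. Let $\alpha=\alpha_I$.

Suppose $x^j_\alpha\in B(U)$ for some $j<l$ and $U\in\mathcal F_\beta$. Then $\alpha\in I\cap Z(j,U)$, so $I\subseteq Z(j,U)$. Hence
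$$x^j_\alpha\in U\subseteq G(I,j)\subseteq W_{x^j_\alpha}.$$
Thus $x_\alpha^j\in B(G(I,j))$, contrary to the choice of $\alpha_I$. ∎

Write $S=\{x_\eta:\eta<\omega_1\}$. For each $\xi<\omega_1$, the conditions with $x_\eta\in a$ for some $\eta>\xi$ are dense, because the sets $B(U)$ are countable. For each $U\in\mathcal U$, the conditions with $U\in\mathcal F$ are dense.

By $\mathrm{MA}_{\omega_1}$, some filter meets all these dense sets. The union $T$ of its first coordinates is uncountable, and $T\cap B(U)$ is finite for every $U\in\mathcal U$. So (4) holds. ∎

### 5.4. Proof of C(3)

An ideal $\mathcal I$ is a *P-ideal* if for any $J_0,J_1,\ldots\in\mathcal I$ there is $J\in\mathcal I$ such that every $J_i\setminus J$ is finite. We need only the following instance of PID (see [1, 9]).

> Let $|S|=\omega_1$, and let $\mathcal I$ be a P-ideal of countable subsets of $S$ containing all finite sets. Then either some uncountable $T\subseteq S$ has all its countable subsets in $\mathcal I$, or $S$ is a countable union of sets having no infinite subset in $\mathcal I$.

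Let $X$ be regular, and choose the local bases so that $\overline{U_{n+1}(y)}\subseteq U_n(y)$. Apply Lemma 9 with $\kappa=\omega_1$. For $y\in S\cup D$ and $n<\omega$ put
$$P_{y,n}=U_{n+1}(y)\cap B(U_n(y)).$$
Let $\mathcal I$ consist of the countable subsets of $S$ that meet every $P_{y,n}$ in a finite set.

*$\mathcal I$ is a P-ideal.* Given $J_i\in\mathcal I$ for $i<\omega$, write $\bigcup_iJ_i$ as an increasing union of finite sets $E_m$. Choose $h_{y,n}\in\omega^\omega$ with $J_i\cap P_{y,n}\subseteq E_{h_{y,n}(i)}$ for all $i$. Since $\mathfrak b>\omega_1$, some $h$ eventually dominates every $h_{y,n}$. Then $J=\bigcup_i(J_i\setminus E_{h(i)})$ is as required.

*Every uncountable $S'\subseteq S$ has an infinite subset in $\mathcal I$.* Since $S'$ is Lindelöf, some $z\in S'$ has uncountably many points of $S'$ in each of its neighbourhoods. The set $H=\bigcup_mB(U_m(z))$ is countable. Let $J$ be the range of an injective sequence in $S'\setminus H$ converging to $z$.

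Suppose $J\cap P_{y,n}$ is infinite. Then $z\in\overline{U_{n+1}(y)}\subseteq U_n(y)$. Choose $m$ with $U_m(z)\subseteq U_n(y)$, and then choose $x\in J\cap P_{y,n}\cap U_m(z)$. We get
$$x\in U_m(z)\subseteq U_n(y)\subseteq W_x,$$
so $x\in H$, a contradiction. Thus $J\in\mathcal I$.

The second alternative of PID therefore fails. The first gives an uncountable $T\subseteq S$ that meets every $P_{y,n}$ in a finite set. This $T$ satisfies (4). ∎

The Corollary follows from Theorems B(1), C(2) and C(3), since CH and $\mathrm{MA}_{\omega_1}$ are each consistent relative to ZFC.

**Remark.** PID cannot be dropped from the equivalence in the Corollary. Adding one Cohen real to a model of $\mathrm{MA}+\neg\mathrm{CH}$ preserves Martin's axiom for $\sigma$-centered posets [5], so $\mathfrak b>\omega_1$ in the extension. By Theorem B(2), that extension contains a regular counterexample.
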